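\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title[Gradient descent for Bures--Wasserstein barycenters]
{A short proof of convergence of gradient descent for Bures--Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chewi, Maunu, Rigollet and Stromme on the convergence of gradient descent and stochastic gradient descent to the barycenter of a distribution over Gaussian measures. Earlier proofs confine the iterates to a set of well-conditioned matrices and establish a Polyak--\L{}ojasiewicz (PL) inequality on that set. We show that a PL inequality holds on the entire Bures--Wasserstein manifold, so that the iterates need no control at all. To prove it, we rescale the transport maps into a dual feasible point and bound the duality gap by Cauchy--Schwarz. The argument also improves the rate: if the data have condition number $\kappa$, gradient descent with unit step size converges at rate $1-1/\kappa$, in every dimension and from every positive definite initialization.
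\end{abstract}

\maketitle

\section{Introduction}

Suppose that we wish to average a population of probability measures on $\R^D$, described by a distribution $Q$. A \emph{Wasserstein barycenter}~\cite{AC11} of $Q$ is a minimizer $\bar b$, over the set $\cP_2(\R^D)$ of probability measures with finite second moment, of
\[
G(b):=\frac12\int W_2^2(b,\mu)\,\mathrm{d}Q(\mu).
\]
Here $W_2^2(b,\mu)$ is the infimum of $\E\|Z-Y\|^2$ over all couplings of $Z\sim b$ and $Y\sim\mu$. We are concerned with the case where $Q$ is supported on centered non-degenerate Gaussians, which form the \emph{Bures--Wasserstein manifold}.

In this case $\bar b$ is usually computed by the fixed-point iteration of \'Alvarez-Esteban et al.~\cite{ABCM16}, which is Wasserstein gradient descent with unit step size~\cite{ZP19}. Although $G$ is not geodesically convex, Chewi, Maunu, Rigollet and Stromme~\cite{CMRS20} proved that this iteration converges linearly and that its stochastic version converges at the parametric rate. Their proof has two main parts. The first confines the iterates to a compact set of covariance matrices, using convexity along generalized geodesics and the Monge--Amp\`ere equation. The second establishes a Polyak--\L{}ojasiewicz (PL) inequality on that set, by way of an inequality integrated along a Wasserstein geodesic.

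Later analyses keep this two-part structure. The closest in aim to the present paper is the concise matrix proof of Brahmachari, Rubboli and Tomamichel~\cite{BRT23} for finitely supported $Q$. It confines the iterates with the operator Jensen inequality and a determinant bound, and then invokes a strong convexity theorem of Bhatia, Jain and Lim~\cite{BJL18}. Sra~\cite{Sra26} also combines spectral confinement with an error bound, for a larger family of distances. The rates in~\cite{CMRS20,BRT23} can deteriorate exponentially with the dimension. Dimension-free rates have been obtained by changing the algorithm so that it confines its iterates better. For data with condition number $\kappa$, Altschuler et al.~\cite{ACGS21} reduce the step size and need $O(\kappa^{5/2}\ln(1/\varepsilon))$ iterations to reach relative accuracy $\varepsilon$, while Afham~\cite{Afh26} adds a projection and needs $O(\kappa^{3/2}\ln(1/\varepsilon))$.

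We remove the first part and replace the second by a trace computation. The PL inequality turns out to hold at \emph{every} positive definite matrix, however ill-conditioned, with a constant that depends only on the data (Theorem~\ref{thm:pl}). This inequality and its proof are our contribution. The remaining steps are known arguments, which we credit and prove in full. Apart from elementary linear algebra and probability, the only result we use is Brouwer's fixed-point theorem, and it serves only to show that $\bar b$ exists.

\medskip\noindent{\sc Notation.}
We write $\gamma_\Sigma$ for the centered Gaussian measure on $\R^D$ with covariance matrix $\Sigma$, and $I$ for the identity matrix. For symmetric matrices, $M\preceq N$ means that $N-M$ is positive semidefinite, and $M\succ0$ means that $M$ is positive definite.

\section{Main results}

Throughout, $Q$ is the law of $\gamma_K$, where $K$ is a random symmetric matrix such that
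\begin{equation}\label{eq:ass}
\alpha I\preceq K\preceq\beta I
\end{equation}
for some constants $0<\alpha\le\beta$. We set $\kappa:=\beta/\alpha$. The support of $Q$ may be finite or infinite. The two algorithms are recalled in Section~\ref{sec:alg}.

\begin{thm}\label{thm:gd}
The distribution $Q$ has a unique barycenter $\bar b$ in $\cP_2(\R^D)$. For every $\Sigma_0\succ0$, the iterates of gradient descent~\eqref{eq:gd} started at $b_0=\gamma_{\Sigma_0}$ satisfy, for all $n\ge1$,
\[
W_2^2(b_n,\bar b)\le2\sqrt\kappa\,\Bigl(1-\frac1\kappa\Bigr)^n\,[G(b_0)-G(\bar b)].
\]
\end{thm}

To our knowledge, this is the first dimension-free rate for the unmodified unit-step iteration; the lack of one is discussed in~\cite{BRT23,Afh26}. For the stochastic algorithm, write $\var(Q):=2G(\bar b)$.

\begin{thm}\label{thm:sgd}
Fix $c\in(0,1/\kappa]$ and $n\ge1$. Run stochastic gradient descent~\eqref{eq:sgd} on $n+1$ independent samples from $Q$, with step sizes
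\begin{equation}\label{eq:steps}
\eta_t:=c-\sqrt{c^2-\frac{2m_t-1}{m_t^2}},\qquad\text{where}\quad m_t:=t+\frac{2}{c^2}.
\end{equation}
Then its output $b_n$ satisfies
\[
\E W_2^2(b_n,\bar b)\le\frac{4\sqrt\kappa\,\var(Q)}{c^2\,n}.
\]
In particular, the choice $c=1/\kappa$ gives the bound $4\kappa^{5/2}\var(Q)/n$.
\end{thm}

\begin{rem}
These statements contain Theorems~1 and~2 of~\cite{CMRS20}. The hypothesis there is that $\|K\|_{\rm op}\le1$ and $\det K\ge\zeta$ for some $\zeta\in(0,1]$. It forces all eigenvalues of $K$ into $[\zeta,1]$, so~\eqref{eq:ass} holds with $\kappa=1/\zeta$. The step sizes of~\cite[Theorem~5]{CMRS20} are~\eqref{eq:steps} with $c$ equal to the PL constant $\zeta^2/4$ of that paper. With these values, our factors are the left-hand sides, and theirs the right-hand sides, of
\[
\frac{2}{\sqrt\zeta}\,(1-\zeta)^n\le\frac2\zeta\Bigl(1-\frac{\zeta^2}4\Bigr)^n
\qquad\text{and}\qquad
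\frac{64}{n\,\zeta^{9/2}}\le\frac{96}{n\,\zeta^5}.
\]
\end{rem}

\section{Properties of the barycenter functional}

We need three properties of $G$: a variance inequality, smoothness, and a PL inequality. The first and the third come from the same lower bound on $G$, which we obtain by completing a square.

\subsection{Notation and background on optimal transport}

For $\Sigma\succ0$, define
\[
T=T(\Sigma,K):=\Sigma^{-1/2}\,(\Sigma^{1/2}K\Sigma^{1/2})^{1/2}\,\Sigma^{-1/2},
\qquad S=S(\Sigma):=\E\,T(\Sigma,K).
\]
Then $T\succ0$, $S\succ0$ and $T\Sigma T=K$. For fixed $\Sigma$, the matrices $T$ and $T^{-1}$ are continuous functions of $K$ on the compact set described by~\eqref{eq:ass}, so they are bounded.

For any $R\succ0$ and $z,y\in\R^D$, expanding the last term shows that
\begin{equation}\label{eq:square}
\|z-y\|^2=\langle z,(I-R)z\rangle+\langle y,(I-R^{-1})y\rangle+\|R^{1/2}(z-R^{-1}y)\|^2.
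\end{equation}
Let $X\sim\gamma_\Sigma$ be independent of $K$. For fixed $K$, the pair $(X,TX)$ is a coupling of $\gamma_\Sigma$ and $\gamma_K$, and~\eqref{eq:square} with $R=T$ recovers the classical fact~\cite{OP82} that it is optimal. Indeed, the first two terms have the same expectation under every coupling, while the third is non-negative and vanishes when $y=Tz$. Hence, for $b=\gamma_\Sigma$,
\begin{equation}\label{eq:G}
2G(b)=\E\|X-TX\|^2=\Tr[(I-2S)\Sigma]+\E\Tr K.
\end{equation}
The squared norm of the Wasserstein gradient of $G$ at $b$ is
\[
\|\nabla G(b)\|_b^2:=\E\|X-SX\|^2=\Tr[(I-S)^2\Sigma].
\]
We never differentiate $G$, so this formula may be read as a definition.

The next lemma is weak duality for the barycenter problem~\cite{AC11}, restricted to quadratic potentials. We keep a remainder term, as in the proof of~\cite[Theorem~6]{CMRS20}.

\begin{lem}\label{lem:dual}
Let $R\succ0$ be a continuous function of $K$ with $\E R=I$, and put
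\[
J(R):=\tfrac12\,\E\Tr[(I-R^{-1})K].
\]
Then, for every $b\in\cP_2(\R^D)$,
\[
G(b)\ge J(R)+\tfrac12\,\E\bigl[\lambda_{\min}(R)\,W_2^2(b,\gamma_{R^{-1}KR^{-1}})\bigr]\ge J(R).
\]
\end{lem}

\begin{proof}
Fix $K$. If $(Z,Y)$ couples $b$ and $\gamma_K$, then $(Z,R^{-1}Y)$ couples $b$ and $\gamma_{R^{-1}KR^{-1}}$. Integrating~\eqref{eq:square} and taking the infimum over couplings therefore gives
\[
W_2^2(b,\gamma_K)\ge\int\langle z,(I-R)z\rangle\,\mathrm{d}b(z)+\Tr[(I-R^{-1})K]+\lambda_{\min}(R)\,W_2^2(b,\gamma_{R^{-1}KR^{-1}}).
\]
Now average over $K$. The first term disappears because $\E R=I$.
\end{proof}

\subsection{Variance inequality}

The existence argument below is that of~\cite[Theorem~6.1]{AC11}. The inequality is due to~\cite{CMRS20}, and it appears with this constant in~\cite{ACGS21}.

\begin{pro}\label{pro:var}
There is a matrix $\bar\Sigma\succ0$ with $S(\bar\Sigma)=I$. The measure $\bar b:=\gamma_{\bar\Sigma}$ satisfies
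\[
G(b)-G(\bar b)\ge\frac1{2\sqrt\kappa}\,W_2^2(b,\bar b)\qquad\text{for all }b\in\cP_2(\R^D),
\]
and is therefore the unique barycenter of $Q$.
\end{pro}

\begin{proof}
If $\alpha I\preceq\Sigma\preceq\beta I$, the eigenvalues of $\Sigma^{1/2}K\Sigma^{1/2}$ lie in $[\alpha^2,\beta^2]$. So the continuous map $\Sigma\mapsto\E[(\Sigma^{1/2}K\Sigma^{1/2})^{1/2}]$ sends the compact convex set $\{\alpha I\preceq\Sigma\preceq\beta I\}$ into itself. By Brouwer's theorem it has a fixed point $\bar\Sigma$ in this set, and the fixed-point equation says that $S(\bar\Sigma)=I$.

Apply Lemma~\ref{lem:dual} with $R=T(\bar\Sigma,K)$. We have $\alpha R^{-2}\preceq R^{-1}KR^{-1}=\bar\Sigma\preceq\beta I$, so $\lambda_{\min}(R)\ge\kappa^{-1/2}$. Moreover $R^{-1}K=\bar\Sigma R$ has mean $\bar\Sigma$, so $2J(R)=\E\Tr K-\Tr\bar\Sigma=2G(\bar b)$ by~\eqref{eq:G}.
\end{proof}

\subsection{Smoothness}

Next we record the effect of one step of either algorithm. The first bound is from~\cite[Proposition~3.3]{ABCM16} and the second from the proof of~\cite[Theorem~5]{CMRS20}.

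\begin{lem}\label{lem:step}
Let $b=\gamma_\Sigma$ with $\Sigma\succ0$. Let $T'$ be an independent copy of $T$, let $\eta\in[0,1]$, and put $H:=(1-\eta)I+\eta T'$. Then
\begin{align}
G(\gamma_{S\Sigma S})&\le G(b)-\tfrac12\|\nabla G(b)\|_b^2,\label{eq:drop}\\
\E\,G(\gamma_{H\Sigma H})&\le(1+\eta^2)\,G(b)-\eta\,\|\nabla G(b)\|_b^2.\label{eq:sdrop}
\end{align}
\end{lem}

\begin{proof}
Take $X\sim b$ independent of $(T,T')$, and set $U:=(T-I)X$ and $U':=(T'-I)X$. Given $X$, these vectors are i.i.d.\ with mean $\bar U:=(S-I)X$. Thus
\[
\E\|U\|^2=\E\|U'\|^2=2G(b),\qquad
\E\langle U,U'\rangle=\E\langle U,\bar U\rangle=\E\|\bar U\|^2=\|\nabla G(b)\|_b^2.
\]
The couplings $(SX,TX)$ and $(HX,TX)$ give $2G(\gamma_{S\Sigma S})\le\E\|\bar U-U\|^2$ and $2\E\,G(\gamma_{H\Sigma H})\le\E\|\eta U'-U\|^2$. It remains to expand the squares.
\end{proof}

\subsection{A global PL inequality}

Away from the barycenter, the maps $T$ cannot be used in Lemma~\ref{lem:dual}, because their mean is $S$ rather than $I$. We use $S^{-1/2}TS^{-1/2}$ instead. This way of normalizing a family of positive matrices is familiar from the ``pretty good measurement'' of quantum information theory~\cite{HW94}.

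\begin{thm}\label{thm:pl}
For every $\Sigma\succ0$, the measure $b=\gamma_\Sigma$ satisfies
\[
G(b)-G(\bar b)\le\frac\kappa2\,\|\nabla G(b)\|_b^2.
\]
\end{thm}

\begin{proof}
Let $A:=S^{1/2}$ and $B:=A-I$. Work in an orthonormal basis in which $A=\diag(a_1,\dots,a_D)$; this basis does not depend on $K$. The matrix $R:=A^{-1}TA^{-1}$ has mean $I$, so $G(\bar b)\ge J(R)$ by Lemma~\ref{lem:dual}. Together with~\eqref{eq:G}, this gives
\begin{equation}\label{eq:gap}
2[G(b)-G(\bar b)]\le\Tr[(I-2S)\Sigma]+\E\Tr[AT^{-1}AK].
\end{equation}
Expand $A=I+B$ in the last trace. The two cross terms are equal, by transposition. Since $T^{-1}K=\Sigma T$, $BT^{-1}B\succeq0$ and $K\preceq\beta I$, we get
\begin{equation}\label{eq:expand}
\begin{aligned}
\Tr[AT^{-1}AK]&=\Tr[(I+2B)\Sigma T]+\Tr[BT^{-1}BK]\\
&\le\Tr[(I+2B)\Sigma T]+\beta\sum_i(a_i-1)^2\,(T^{-1})_{ii}.
\end{aligned}
\end{equation}
Now $\Sigma=T^{-1}KT^{-1}\succeq\alpha T^{-2}$, and Cauchy--Schwarz gives both $(T^{-2})_{ii}\ge[(T^{-1})_{ii}]^2$ and $(T^{-1})_{ii}\,T_{ii}\ge1$. Hence
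\[
\Sigma_{ii}\,T_{ii}\ge\alpha\,[(T^{-1})_{ii}]^2\,T_{ii}\ge\alpha\,(T^{-1})_{ii}.
\]
We may therefore replace $\beta\,(T^{-1})_{ii}$ by $\kappa\,\Sigma_{ii}T_{ii}$ in~\eqref{eq:expand}. The resulting bound is linear in $T$, and $\E T=\diag(a_1^2,\dots,a_D^2)$. So~\eqref{eq:gap} yields
\begin{align*}
2[G(b)-G(\bar b)]
&\le\sum_i\bigl[1-2a_i^2+(2a_i-1)\,a_i^2+\kappa\,(a_i-1)^2a_i^2\bigr]\,\Sigma_{ii}\\
&=\sum_i(a_i-1)^2\,(1+2a_i+\kappa a_i^2)\,\Sigma_{ii}\\
&\le\kappa\sum_i(a_i^2-1)^2\,\Sigma_{ii}=\kappa\,\|\nabla G(b)\|_b^2,
\end{align*}
where the last inequality uses $\kappa\ge1$.
\end{proof}

The constant in Theorem~\ref{thm:pl} is optimal up to a factor of $8$; see Appendix~\ref{app:sharp}.

\section{Gradient descent on the Bures--Wasserstein manifold}

\subsection{The algorithms}\label{sec:alg}

Both algorithms produce Gaussian iterates $b_t=\gamma_{\Sigma_t}$. \emph{Gradient descent} starts from a matrix $\Sigma_0\succ0$ and sets
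\begin{equation}\label{eq:gd}
\Sigma_{t+1}:=S(\Sigma_t)\,\Sigma_t\,S(\Sigma_t).
\end{equation}
\emph{Stochastic gradient descent} takes independent copies $K_0,\dots,K_n$ of $K$ and step sizes $\eta_t\in[0,1]$, and sets
\begin{equation}\label{eq:sgd}
\Sigma_0:=K_0,\qquad\Sigma_{t+1}:=H_t\Sigma_tH_t,\qquad H_t:=(1-\eta_t)I+\eta_t\,T(\Sigma_t,K_{t+1}).
\end{equation}
These are Algorithms~1 and~2 of~\cite{CMRS20}. Since $S(\Sigma_t)$ and $H_t$ are positive definite, so is every iterate. We need to know nothing else about the trajectory.

\subsection{Proof of the main results}

What remains is the usual passage from a PL inequality to rates of convergence~\cite{KNS16}, carried out as in~\cite{CMRS20}.

\begin{proof}[Proof of Theorem~\ref{thm:gd}]
Existence and uniqueness of $\bar b$ are part of Proposition~\ref{pro:var}. By~\eqref{eq:drop} and Theorem~\ref{thm:pl},
\[
G(b_{t+1})-G(\bar b)\le G(b_t)-G(\bar b)-\tfrac12\|\nabla G(b_t)\|_{b_t}^2\le\Bigl(1-\frac1\kappa\Bigr)[G(b_t)-G(\bar b)].
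\]
Iterate, and apply Proposition~\ref{pro:var} to $b_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sgd}]
For $t\ge0$ we have $0<(2m_t-1)/m_t^2<2/m_t\le c^2$, so $0<\eta_t<c\le1$. By~\eqref{eq:steps}, $\eta_t(2c-\eta_t)=(2m_t-1)/m_t^2$. It follows that
\[
1-2c\eta_t+\eta_t^2=\frac{m_{t-1}^2}{m_t^2}\qquad\text{and}\qquad\eta_t\le\frac2{c\,m_t}.
\]
Put $V:=\var(Q)=2G(\bar b)$ and $\delta_t:=2\E\,G(b_t)-V\ge0$. Apply~\eqref{eq:sdrop} conditionally on $\Sigma_t$, and then Theorem~\ref{thm:pl}. Since $c\le1/\kappa$, we obtain $\delta_{t+1}\le(1-2c\eta_t+\eta_t^2)\,\delta_t+\eta_t^2V$, and hence
\[
m_t^2\,\delta_{t+1}\le m_{t-1}^2\,\delta_t+\frac{4V}{c^2}.
\]
The initial point $b_0=\gamma_{K_0}$ is the result of a stochastic step of size $1$ from $\bar b$, so~\eqref{eq:sdrop} also gives $\delta_0\le V$. Summing over $t=0,\dots,n-1$ and using $1\le m_{-1}\le4/c^2$, we find
\[
m_{n-1}^2\,\delta_n\le m_{-1}^2V+\frac{4nV}{c^2}\le\frac{4V}{c^2}\,(m_{-1}+n)=\frac{4V}{c^2}\,m_{n-1}.
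\]
As $m_{n-1}\ge n$, this shows that $\delta_n\le4V/(c^2n)$. Finally, $\E W_2^2(b_n,\bar b)\le\sqrt\kappa\,\delta_n$ by Proposition~\ref{pro:var}.
\end{proof}

\appendix

\section{Details of the sharpness example}\label{app:sharp}

This appendix is not needed for the main results. It concerns the constant in the PL inequality; we do not claim that the rate in Theorem~\ref{thm:gd} is optimal.

By~\eqref{eq:drop}, the ratio $2[G(b)-G(\bar b)]/\|\nabla G(b)\|_b^2$ is at least $1$ for $b\ne\bar b$, and by Theorem~\ref{thm:pl} it is at most $\kappa$. We show that it can exceed $\kappa/8$ for every $\kappa\ge3$. Let $D=2$, $p:=(1+\kappa)/4$ and $r:=\sqrt{3p^2-\kappa}$, and let $K$ be uniform on the two matrices
\[
\begin{pmatrix}p&\pm r\\ \pm r&3p\end{pmatrix}.
\]
Each has eigenvalues $1$ and $\kappa$. A $2\times2$ matrix $M\succ0$ has square root $(M+\sqrt{\det M}\,I)/(\Tr M+2\sqrt{\det M})^{1/2}$. For $b=\gamma_\Sigma$ with $\Sigma=\diag(x^2,y^2)$ and $x,y>0$, this formula gives
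\[
2G(b)=x^2+y^2-2f+4p,\qquad
\|\nabla G(b)\|_b^2=\Bigl(x-\frac{px+\sqrt\kappa\,y}{f}\Bigr)^2+\Bigl(y-\frac{3py+\sqrt\kappa\,x}{f}\Bigr)^2,
\]
where $f:=(px^2+3py^2+2\sqrt\kappa\,xy)^{1/2}$. Letting $(x,y)\to(0,\sqrt{3p})$ shows that $2G(\bar b)\le p$. As $(x,y)\to(\sqrt p,0)$, we have $2G(b)\to3p$ and $\|\nabla G(b)\|_b^2\to\kappa/p$. The limit of the ratio is therefore at least $2p^2/\kappa>\kappa/8$.

\end{document}
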